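\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.28in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Question}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[A short proof of the $2\rho n$ bound for contagious sets]{A short proof of the $2\rho n$ bound for contagious sets in degree-proportional bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\rho\in(0,1]$, and let an infection spread through a graph by claiming each vertex for which the proportion of infected neighbours has reached $\rho$. Garbe, Mycroft and McDowell proved that a connected graph on $n$ vertices can be completely infected either from a single vertex or from fewer than $2\rho n$ vertices.

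We give a self-contained proof of this theorem in a few lines, using one random ordering of the vertices and linearity of expectation. The same proof yields the optimal coefficient of $n$ for each $\rho\leq 1/2$, and applies to strongly connected digraphs. We also give a direct proof of their bound $(1+\eps)\rho n$ for small $\rho$ and graphs of girth at least five.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some vertices of a graph are infected, that infected vertices never recover, and that a healthy vertex catches the infection as soon as the proportion of its neighbours which are infected reaches a given constant $\rho\in(0,1]$. This note concerns the number of vertices which must be infected at the outset if no vertex is to escape. The process is a relative of the bootstrap percolation of Chalupa, Leath and Reich~\cite{ChLeRe79}, in which the required number of infected neighbours is the same for all vertices; proportional thresholds go back to work of Granovetter~\cite{Gr78} on collective behaviour.

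To be precise, let $G$ be a finite simple graph. For a vertex $v$ we write $N(v)$ for its neighbourhood, $N[v]:=N(v)\cup\{v\}$ and $d(v):=|N(v)|$, and we call $t(v):=\lceil\rho d(v)\rceil$ the \emph{threshold} of $v$. For $A\subseteq V(G)$, let $H(A)$ be the set obtained from $A$ by adding, for as long as possible, any vertex $v$ with at least $t(v)$ neighbours in the current set. We say that $A$ \emph{infects} the vertices of $H(A)$. A non-empty set $A$ is \emph{contagious} if $H(A)=V(G)$, and $h_\rho(G)$ denotes the least size of a contagious set.

Ackerman, Ben-Zwi and Wolfovitz~\cite{AcBeWo10} (see also Reichman~\cite{Re12}) observed that, in any ordering of $V(G)$, the vertices $v$ preceded by fewer than $t(v)$ of their neighbours infect the whole graph. Choosing the ordering at random, as in the well-known proof of the Caro--Wei bound~\cite{AlSp}, shows that a graph without isolated vertices satisfies
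\begin{equation}\label{eq:abw}
h_\rho(G)\leq\sum_{v\in V(G)}\frac{t(v)}{d(v)+1}\;.
\end{equation}
A vertex of degree greater than $1/\rho$ contributes less than $2\rho$ to this sum, but a leaf contributes $1/2$ however small $\rho$ is. So the obstacle to a bound of order $\rho n$, where $n=|V(G)|$, lies in the vertices of low degree.

For connected graphs of maximum degree at least $1/\rho$, Chang~\cite{Ch11} overcame this obstacle and obtained $h_\rho(G)\leq 5.83\rho n$. Chang and Lyuu~\cite{ChLy15} lowered the constant to $4.92$, and Gentner and Rautenbach~\cite{GeRa17} lowered it to $2+\eps$ when $\rho$ is small and the girth is at least five. For trees the exact extremal function was recently found by Choi and McDevitt~\cite{ChMc26}. In general no constant below $2$ works for all $\rho$, because the clique on $\lfloor1/\rho\rfloor+2$ vertices cannot be infected from one vertex. Garbe, Mycroft and McDowell~\cite{GaMyMc18} closed the gap with the following theorem.

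\begin{thm}[\cite{GaMyMc18}]\label{thm:main}
Let $\rho\in(0,1]$ and let $G$ be a connected graph on $n$ vertices. Then $h_\rho(G)=1$ or
\[h_\rho(G)<2\rho n\;.\]
\end{thm}

Their proof, which is the only earlier one we know of, analyses a counterexample with fewest vertices and then fewest edges. Vertex deletions and an edge-splitting operation limit the number of edges between three classes of degrees; the vertices of high degree are then ordered at random, and the resulting sum is estimated by solving a convex maximisation problem. Our main purpose is to show that a small change to the proof of~\eqref{eq:abw} gives Theorem~\ref{thm:main} at once, with no minimal counterexample, no modification of the graph and no optimisation.

The same device also leads to the second theorem of~\cite{GaMyMc18}. This was originally deduced from a variant of the multi-round random construction in~\cite{GeRa17}, again by way of a minimal counterexample. We prove it directly with one random set.

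\begin{thm}[\cite{GaMyMc18}]\label{thm:girth}
Given $\eps>0$, there is $\rho_0>0$ with the following property. If $0<\rho<\rho_0$ and $G$ is a connected graph on $n$ vertices with girth at least five, then $h_\rho(G)=1$ or
\[h_\rho(G)<(1+\eps)\rho n\;.\]
\end{thm}

The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}, and Theorem~\ref{thm:girth} is proved in Section~\ref{sec:girth}. In Section~\ref{sec:remarks} we record two strengthenings of Theorem~\ref{thm:main} which follow from our argument, and pose a question.

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is to let every vertex borrow the neighbourhood and the threshold of a nearest vertex of high degree. We order all the vertices at random, and whenever a vertex comes too early compared with its borrowed neighbourhood, we select the vertex from which it borrowed. The random ordering is that of~\cite{AcBeWo10}, and the division of the vertices at degree $1/\rho$ is due to Chang~\cite{Ch11}. Passing to a nearest vertex of high degree, as in Proposition~\ref{prop:nearest} below, is a step in the argument of Gentner and Rautenbach~\cite[proof of Claim~3]{GeRa17}, which in turn builds on~\cite{ChLy15}. What is new here, to our knowledge, is the selection rule which combines these ingredients.

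Call a vertex $v$ \emph{high} if $\rho d(v)>1$; every other vertex has threshold at most one. If a connected graph $G$ has no high vertex, then any single vertex is contagious and $h_\rho(G)=1$. In proving either theorem we may therefore assume that a high vertex exists. For each $u\in V(G)$ we fix a high vertex $f(u)$ at minimum distance from $u$, so that $f(u)=u$ when $u$ is high.

\begin{prop}\label{prop:nearest}
Every set which infects $f(u)$ also infects $u$.
\end{prop}

\begin{proof}
On a shortest path from $f(u)$ to $u$, no vertex after the first is high. So each of these vertices is infected once its predecessor is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order $V(G)$ uniformly at random. Call a vertex $u$ \emph{early} if, with $v=f(u)$, it is among the first $t(v)$ elements of $N[v]\cup\{u\}$, and set
\[A:=\{f(u)\mid u\text{ is early}\}\;.\]

The set $A$ is contagious. Otherwise, let $u$ be the first vertex in the ordering which $A$ does not infect. By Proposition~\ref{prop:nearest}, the vertex $v=f(u)$ is not infected either. In particular $v\notin A$, so $u$ is not early, and at least $t(v)$ vertices of $N[v]$ precede $u$. These vertices are all infected, by the choice of $u$, and hence differ from $v$. Thus $v$ has at least $t(v)$ infected neighbours, a contradiction.

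For any vertex $u$, the vertex $v=f(u)$ is high, so $t(v)<\rho d(v)+1<2\rho d(v)$. Since the position of $u$ within $N[v]\cup\{u\}$ is uniformly distributed, we have
\begin{equation}\label{eq:early}
\Prob[u\text{ is early}]\leq\frac{t(v)}{d(v)+1}<2\rho\;.
\end{equation}
As $|A|$ is at most the number of early vertices, $\Expect[|A|]<2\rho n$. Some ordering therefore gives a contagious set of size less than $2\rho n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:girth}}\label{sec:girth}

Here we infect $f(X)$ for a random set $X$ of density slightly above $\rho$, and then add any high vertices which remain healthy. As in~\cite[Claim~2]{GeRa17}, the girth condition gives a high vertex many independent chances of gaining an infected neighbour. We use Chernoff's inequality in the following standard form (see~\cite{AlSp}): if $Z$ is a binomial random variable with mean $\mu$ and $0<\delta<1$, then
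\begin{equation}\label{eq:chernoff}
\Prob[Z<(1-\delta)\mu]\leq e^{-\delta^2\mu/2}\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Fix $\delta\in(0,1)$ with $(1-\delta)^{-2}+\delta<1+\eps$, and put
\[p:=\frac{\rho}{(1-\delta)^2}\qquad\text{and}\qquad m:=\left\lfloor\frac{\delta}{3\rho}\right\rfloor\;.\]
Choose $\rho_0$ so that $p<1$, $m\geq1$ and $2e^{-\delta^2m/2}\leq\delta\rho$ whenever $0<\rho<\rho_0$. The sets $C_v:=f^{-1}(v)$, for $v$ high, partition $V(G)$. Let $X$ contain each vertex independently with probability $p$, and let $I:=H(f(X))$. By Proposition~\ref{prop:nearest} we have $X\subseteq I$.

\begin{claim}\label{clm:small}
If $v$ is high and $p|C_v|<1$, then $\Prob[v\notin I]\leq\delta\rho$.
\end{claim}

\begin{proof}
Since $|C_v|<1/p<(1-\delta)d(v)$, the set $U:=N(v)\sm C_v$ has more than $\delta d(v)$ elements. Each $u\in U$ is adjacent to the high vertex $v$ and has $f(u)\neq v$, so $f(u)\in N[u]\sm\{v\}$. By the girth condition the sets $N[u]\sm\{v\}$ with $u\in U$ are pairwise disjoint, so $f$ is injective on $U$. Let $b:=\lceil2\rho d(v)\rceil\leq3\rho d(v)$. Then $bm\leq\delta d(v)$, so we may fix $b$ disjoint subsets of $U$ of size $m$, which we call \emph{blocks}.

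Consider a block $W$. No two vertices have more than one common neighbour, so each of the $m$ high vertices $x\in f(W)$ has at least $d(x)-m\geq(1-\delta)d(x)$ neighbours which are adjacent to no other vertex of $f(W)$. Let $Z_x$ count those of these neighbours which lie in $X$. The variables $Z_x$ are independent and binomial, and $(1-\delta)\Expect[Z_x]\geq\rho d(x)>1$. Hence $\Prob[Z_x<\rho d(x)]\leq e^{-\delta^2/2}$ by~\eqref{eq:chernoff}. If $Z_x\geq\rho d(x)$ for some $x\in f(W)$, then $x\in I$, and so $W$ meets $I$ by Proposition~\ref{prop:nearest}. It follows that
\[\Prob[W\cap I=\emptyset]\leq e^{-\delta^2m/2}\;.\]
If $v\notin I$, then fewer than $\rho d(v)\leq b/2$ neighbours of $v$ lie in $I$, so more than half of the blocks are disjoint from $I$. By Markov's inequality this has probability at most $2e^{-\delta^2m/2}\leq\delta\rho$.
\end{proof}

Let $A$ consist of $f(X)$ and all high vertices outside $I$. Then $A$ infects every high vertex, so it is contagious by Proposition~\ref{prop:nearest}. Each high vertex $v$ satisfies
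\[\Prob[v\in A]\leq p|C_v|+\delta\rho\;.\]
Indeed, this is trivial if $p|C_v|\geq1$, and otherwise it follows from Claim~\ref{clm:small} and the union bound $\Prob[v\in f(X)]\leq p|C_v|$. All members of $A$ are high, so summing over $v$ gives $h_\rho(G)\leq\Expect[|A|]\leq pn+\delta\rho n<(1+\eps)\rho n$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

Although the constant $2$ in Theorem~\ref{thm:main} cannot be lowered uniformly in $\rho$, a closer look at~\eqref{eq:early} gives the best coefficient of $n$ for each individual $\rho\leq1/2$.

\begin{prop}\label{prop:sharp}
Let $\rho\in(0,1/2]$ and $k:=\lfloor1/\rho\rfloor$. If $G$ is a connected graph on $n$ vertices, then $h_\rho(G)=1$ or
\[h_\rho(G)\leq\frac{2n}{k+2}\;,\]
and equality holds for $G=K_{k+2}$.
\end{prop}

\begin{proof}
A high vertex of degree $d$ and threshold $t$ has $t\geq2$ and $d>(t-1)/\rho\geq(t-1)k$. Since $k\geq2$, it follows that
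\[2(d+1)\geq2(t-1)k+4=t(k+2)+(t-2)(k-2)\geq t(k+2)\;.\]
So the probability in~\eqref{eq:early} is at most $2/(k+2)$, which gives the bound. In $K_{k+2}$ every threshold equals two, so $h_\rho(K_{k+2})=2$.
\end{proof}

The argument of Section~\ref{sec:main} never uses the symmetry of adjacency. Consequently Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} also hold for strongly connected digraphs, the setting of Chang and Lyuu~\cite{ChLy15}, in which the proportion $\rho$ refers to in-neighbours. One reads $N(v)$ as the in-neighbourhood and $d(v)$ as the in-degree, and chooses the high vertex $f(u)$ to minimise the length of a directed path from $f(u)$ to $u$. Nothing else changes.

Garbe, Mycroft and McDowell~\cite{GaMyMc18} asked whether $2$ can be replaced by $1+\eps$ when $\rho$ is small and the graph is large, and our argument does not decide this. Since $h_\rho(G)\leq h_{1/k}(G)$ for $k=\lfloor1/\rho\rfloor$, such a bound would follow, for $\rho$ small and $\rho n$ large, from a positive answer to the question below. The proposed inequality holds for cliques, as $h_{1/k}(K_n)=\lceil(n-1)/k\rceil$ for $n\geq2$, and it holds for $k=2$ by Proposition~\ref{prop:sharp}.

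\begin{qu}
Does every connected graph $G$ on $n$ vertices satisfy $h_{1/k}(G)\leq\lceil n/k\rceil$ for every positive integer $k$?
\end{qu}

\end{document}
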